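\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cha}{char}
\newcommand{\op}{\operatorname}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\kk}{\Bbbk}

\begin{document}
\title{Orthogonal and symplectic determinantal varieties as quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

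\begin{abstract}
The groups $\GL(E)\times\Sp(F)$ and $\GL(E)\times\SO(F)$ have finitely many orbits on $E\oo F$. We give a short proof of L\H{o}rincz's theorems on the singularities and good defining equations of the orbit closures. Normality and rational singularities follow together from a presentation as the quotient of a variety of isotropic matrices. The equations are obtained from the bar complex and an elementary dichotomy for highest weight vectors. The proof also gives rational singularities, in characteristic $0$, for all normal orbit closures in the orthogonal case.
\end{abstract}

\maketitle

\section{Introduction}

The spaces of matrices $E\oo F$, acted on by $\GL(E)\times\Sp(F)$ or $\GL(E)\times\SO(F)$, form two of the infinite series in Kac's classification \cite{kac} of irreducible representations with finitely many orbits. Their orbit closures include the generic determinantal varieties and the components of the symplectic and orthogonal nullcones. L\H{o}rincz \cite{lor} determined the normal ones among them and found their equations. In this paper we give a simpler proof of his two main theorems.

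\bigskip

The setting is as follows. Let $\kk$ be an algebraically closed field, $E=\kk^e$ and $F=\kk^f$, with $e\geq 1$ and $f\geq 3$. Let $\beta$ be a non-degenerate form on $F$, with matrix $J$, which is alternating or symmetric. In the symmetric case we assume $\cha\kk\neq 2$. Accordingly, put $H=\Sp(F)$ or $H=\SO(F)$. The group $G=\GL(E)\times H$ acts on the space $X=E\oo F$ of $e\times f$ matrices by $(g,h)\cdot A=gAh^t$. The rows of $A$ are vectors $v_1,\dots,v_e\in F$, with Gram matrix
\[\psi(A)=AJA^t.\]
For integers $r,s$ with
\begin{equation}\label{eq:condi}
0\leq s\leq r\leq e,\qquad 2r\leq f+s,\qquad s \text{ even if $\beta$ is alternating},
\end{equation}
consider the reduced closed subscheme
\begin{equation}\label{eq:rank}
Y_{r,s}=\{A\in X \mid \rank A\leq r,\ \ \rank\psi(A)\leq s\},
\end{equation}
and its dense open subset $O_{r,s}$ where both bounds are attained. By Witt's theorem the $O_{r,s}$ are the $G$-orbits, except that $O_{f/2,0}$ is the union of two isomorphic orbits when $\beta$ is symmetric (see \cite{lovett} and \cite[Section 1]{lor}). Thus the orbit closures are the irreducible components of the $Y_{r,s}$. We say that these have \emph{type} $(r,s)$.

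\medskip

Lovett \cite{lovett} studied these varieties in characteristic $0$ by means of free resolutions. The proof in \cite{lor} treats $r=e$ first, using equivariant resolutions with good filtrations and, for rational singularities, Lovett's computations. It then passes to $r<e$ by the collapsing theorems of \cite{collapse}, which extend Kempf's work \cite{kempf} to all characteristics. Kinser, Lanini and Rajchgot \cite{klr} later gave another approach to the singularities in the symplectic case, for $\cha\kk\neq2$. They embed symmetric quiver loci into symmetric varieties and apply results of Brion. For nullcones, see also \cite{hjps}.

We prove the following forms of \cite[Theorems 1.4 and 1.5]{lor}. Good generators are recalled in Definition \ref{def:good}.

\begin{theorem}\label{mainsymp}
Let $\beta$ be alternating. Then $Y_{r,s}$ is normal, and if $\cha\kk=0$ it has rational singularities and so is Cohen--Macaulay. The minors of $A$ of size $>r$ and the Pfaffians of $\psi(A)$ of size $>s$ are good generators of its ideal.
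\end{theorem}

\begin{theorem}\label{mainorth}
Let $\beta$ be symmetric. An orbit closure of type $(r,s)$ fails to be normal exactly when $0<s=2r-f<r$, and in that case it is Cohen--Macaulay exactly when $r=e$. If $\cha\kk=0$, all the normal ones have rational singularities. The minors of $A$ of size $>r$ and the minors of $\psi(A)$ of size $>s$ are good generators of the ideal of $Y_{r,s}$.
\end{theorem}

By Laplace expansion, the minors and Pfaffians of the smallest listed sizes already generate the ideals. They are good generators on their own when $\cha\kk=0$ or $\cha\kk>e$, but not in general, so the word ``good'' in \cite{lor} has to be read as referring to all sizes (see Remark \ref{rem:sizes}). The normality criterion agrees with that of \cite{lor}, apart from the case $r=s=f<e$, which is missing from the list there and in which $Y_{r,s}=X$. The assertion on rational singularities in Theorem \ref{mainorth} is an addition.

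\medskip

\textbf{Proof outline:}
The inequality $2r\leq f+s$ says that, after adding $s$ dimensions to $F$, there is room for a totally isotropic subspace of dimension $r$. A matrix lies in $Y_{r,s}$ precisely when $s$ columns can be appended to it so that its rows lie in such a subspace. This exhibits $Y_{r,s}$ as a quotient of a variety of type $(r,0)$, whose highest weight vectors are just the monomials in $r$ minors. Normality and rational singularities descend to the quotient.

For the equations, it suffices to lift the highest weight vectors of the ideal. Such a vector either vanishes on all matrices of rank $\leq r$ or involves only the first $r$ rows. This observation replaces the collapsing theorems. It leaves the case $r=e$, where the bar complex supplies a resolution with good filtrations.

\smallskip

Proving normality by passing to a quotient is the method of Kraft and Procesi \cite{kp}, which Donkin \cite{donkinconj} adapted to positive characteristic by means of good filtrations. From \cite{lor} we keep the idea of treating $r=e$ as a preimage under $\psi$, and the use of Serre's criterion to exclude the Cohen--Macaulay property. Beyond the description of the orbits above, we use no result of \cite{lor, collapse, lovett, klr} without proof.

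\section{Preliminaries}

Let $\Gamma$ be a connected reductive group, $B$ a Borel subgroup and $U$ its unipotent radical. Our modules are rational and graded with finite-dimensional pieces, so the facts below can be applied one degree at a time. A \emph{highest weight vector} of a module $M$ is a $B$-eigenvector. Such vectors span $M^U$, which is non-zero if $M\neq 0$. Their weights $\la$ are dominant, and the $\la$-weight space of $M^U$ is $\Hom_\Gamma(\Delta(\la),M)$, where $\Delta(\la)$ is the Weyl module \cite[II.2.13]{jantzen}.

We call $M$ \emph{good} if it has a good filtration, that is, one whose factors are dual Weyl modules. Exterior powers of the standard representation of a general linear group, and their duals, are good. In characteristic $0$ all modules are good. We use three standard facts.

\begin{itemize}
\item[(G1)] $M$ is good if and only if $\Ext^1_\Gamma(\Delta(\la),M)=0$ for all dominant $\la$, and then the higher $\Ext$ groups vanish too \cite[II.4.13, II.4.16]{jantzen}. Hence good modules have $H^1(\Gamma,M)=0$, and they are closed under direct summands and cokernels of injections.
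\item[(G2)] Tensor products of good modules are good \cite{donkin, mathieu}.
\item[(G3)] Good modules remain good on restriction from $\GL(F)$ to $H$. For an orthogonal direct sum $F\oplus F'$ of non-degenerate spaces, the same holds from $\Sp(F\oplus F')$ to $\Sp(F')$, and, if $\cha\kk\neq 2$, from $\SO(F\oplus F')$ to $\SO(F')$. See \cite[(3.2.3)--(3.2.6)]{hm} for the first and third cases. In the second, the subgroup is a direct factor of a Levi subgroup \cite[Section 2.3]{hm}.
\end{itemize}

The dual Weyl modules of a product of groups are the outer tensor products of those of the factors. So goodness is also preserved by restriction to a factor, by inflation from a factor, and by restriction from $\GL(E)\times\GL(F)$ to $G$.

\begin{defn}\label{def:good}
A \emph{good surjection} is a surjective map of $\Gamma$-modules whose source and kernel are good. Let $I$ be a $\Gamma$-stable ideal in a good $\Gamma$-algebra $S$. As in \cite{lor}, finitely many elements of $I$ are \emph{good generators} if their span $V$ is a good $\Gamma$-module and the multiplication $S\oo V\to I$ is a good surjection.
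\end{defn}

The next criterion is a direct consequence of (G1) (cf.\ \cite[Lemma 2.11]{collapse}).

\begin{lemma}\label{lem:U}
Let $\pi:M\to M'$ be a map of $\Gamma$-modules with $M$ good. Then $\pi$ is a good surjection if and only if $\pi(M^U)=(M')^U$. In this case $M'$ is good.
\end{lemma}

\begin{proof}
Put $Q=\pi(M)$. The exact sequences
\[\Hom_\Gamma(\Delta(\la),M)\to\Hom_\Gamma(\Delta(\la),Q)\to\Ext^1_\Gamma(\Delta(\la),\ker\pi)\to 0\]
show that $\ker\pi$ is good if and only if $\pi(M^U)=Q^U$. This gives one implication. Conversely, let $\pi(M^U)=(M')^U$. Then $Q^U=(M')^U$ and $\ker\pi$ is good, so $Q$ is good. By (G1) the map $(M')^U\to(M'/Q)^U$ is onto. It is also zero, so $Q=M'$.
\end{proof}

We now fix notation for the rest of the paper. Choose a basis of $F$ in which $J$ is antidiagonal. In $\GL(E)$, $\GL(F)$, $H$ and their products, we take for $B$ the subgroup of lower triangular elements. The upper triangular ones form the opposite Borel subgroup $B^-$.

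Let $\Sigma$ be the space of alternating, respectively symmetric, $e\times e$ matrices, so that $\psi:X\to\Sigma$ is $G$-equivariant with $H$ acting trivially on $\Sigma$. Put $S=\kk[X]$ and $R=\kk[\Sigma]$, where the variables of $R$ have degree $2$. For $j\geq 1$, let $V_j\subset S$ be the span of the $j\times j$ minors. Let $W_j\subset R$ be the span of the Pfaffians of size $j$ (for $j$ even), respectively of the $j\times j$ minors. We write $d_j\in V_j$ and $q_j\in W_j$ for those in the upper left corner. Finally, let $I_r\subset S$ and $P_s\subset R$ be the ideals of all functions vanishing on the matrices of rank $\leq r$ and of rank $\leq s$.

\begin{lemma}\label{lem:classical}
For the action of $\GL(E)\times\GL(F)$ on $S$, with any $e$ and $f$, the following hold.
\begin{enumerate}
\item Up to scalars, the highest weight vectors of $S$ are the monomials in the $d_j$.
\item The modules $V_j$ and $S$ are good, and $V_j^U=\kk d_j$.
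\item The multiplication $S\oo\bigoplus_{j>r}V_j\to I_r$ is a good surjection.
\end{enumerate}
The same holds for the action of $\GL(E)$ on $R$, with $q_j, W_j, s, P_s$ in place of $d_j, V_j, r, I_r$.
\end{lemma}

\begin{proof}
The $d_j$ are irreducible polynomials and $B$-eigenvectors. By Gaussian elimination, the matrices at which no $d_j$ vanishes form a single $B$-orbit. A highest weight vector has no zero on this dense orbit, so its irreducible factors are among the $d_j$. This proves (1).

The module $V_j$ is a quotient of the good module $\bigwedge^jE^*\oo\bigwedge^jF^*$, and $d_j$ is the image of a $U$-invariant. A product of two or more of the $d_i$ has a weight under $\op{diag}(t,1,\dots,1)\in\GL(E)$ that does not occur in $V_j$. Hence $V_j^U=\kk d_j$, and $V_j$ is good by Lemma \ref{lem:U}. By (1), the multiplication map $\bigoplus V_{j_1}\oo\cdots\oo V_{j_m}\to S$, with the sum over all finite sequences, is onto on $U$-invariants. So $S$ is good by (G2) and Lemma \ref{lem:U}.

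A monomial in the $d_i$ that lies in $I_r$ has the form $m\,d_j$ with $j>r$, and it is the image of the $U$-invariant $m\oo d_j$. This proves (3).

For $R$ the argument is the same. One uses simultaneous row and column operations, and the fact that $W_j$ is a quotient of $\bigwedge^jE^*$, respectively of $\bigwedge^jE^*\oo\bigwedge^jE^*$.
\end{proof}

By (G3), the good modules and good surjections of this lemma remain so for the group $G$. We will also use the following classical theorems. Put $c(n)=\binom n2$ if $\beta$ is alternating, and $c(n)=\binom{n+1}2$ if $\beta$ is symmetric.

\begin{itemize}
\item[(C1)] $P_s$ is a prime ideal of height $c(e-s)$, and $R/P_s$ is Cohen--Macaulay \cite{kl, kutz}.
\item[(C2)] The polynomial invariants of a tuple of vectors under a symplectic group, or under a full orthogonal group with $\cha\kk\neq 2$, are generated by the entries of the Gram matrix \cite{dp}.
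\item[(C3)] Let $\cha\kk=0$ and let $N$ be an irreducible affine $\Gamma$-variety. If $\kk[N]^U$ has rational singularities, then so does $N$ (\cite[Theorem 6]{popov}, \cite[Theorem D.5]{timashev}).
\item[(C4)] If $\cha\kk=0$, the quotient of an affine variety with rational singularities by a reductive group, connected or not, has rational singularities \cite{boutot}.
\end{itemize}

\section{Isotropic matrices and quotients}

We begin with the case $s=0$. The result is known (cf.\ \cite{kempf, collapse}), and it has a short direct proof.

\begin{proposition}\label{prop:iso}
An orbit closure $N\subset X$ of type $(r,0)$ is normal, and its ideal is a good $G$-module. If $\cha\kk=0$, then $N$ has rational singularities.
\end{proposition}

\begin{proof}
Let $Z\subset X$ be the space of matrices supported on the upper left $r\times r$ block, and $Z^\circ\subset Z$ the set where this block is invertible. Choosing the basis of $F$ suitably, we may assume that the dense orbit $O\subset N$ contains $Z^\circ$. Since $B^-$ preserves $Z^\circ$ and $UB^-$ is dense in $G$, the set $UZ^\circ$ is dense in $O$.

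Let $\widetilde N$ be the normalization of $N$. As $O$ is smooth, $\kk[\widetilde N]$ is a $G$-submodule of $\kk[O]$. Take a highest weight vector $u\in\kk[\widetilde N]$. Its restriction to $Z^\circ$ is integral over $\kk[Z]$, hence is a polynomial. This polynomial is an eigenvector for the Borel subgroup of $\GL_r\times\GL_r$, because every element of that subgroup extends to a block diagonal element of $B$. By Lemma \ref{lem:classical} (1), $u$ agrees on $Z^\circ$ with a scalar multiple of a monomial in $d_1,\dots,d_r$. Both functions are $U$-invariant, so they agree on $O$.

Thus $S^U\to\kk[\widetilde N]^U$ is onto. By Lemma \ref{lem:U}, the map $S\to\kk[\widetilde N]$ is a good surjection, which says that $\widetilde N=N$ and that the ideal of $N$ is good. Moreover, $\kk[N]^U=\kk[d_1,\dots,d_r]$ is a polynomial ring, as one sees by restricting to $Z$. The last claim follows from (C3).
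\end{proof}

Now let $(r,s)$ satisfy (\ref{eq:condi}). Take an $s$-dimensional space $F'$ with a non-degenerate form of the same kind as $\beta$, and let $K$ be its full isometry group, $\Sp(F')$ or $\op{O}(F')$. Let
\[N=\{\,[A\;\,C]\in E\oo(F\oplus F') \mid \rank\,[A\;\,C]\leq r,\ \ \psi(A)+\psi(C)=0\,\}\]
be the variety $Y_{r,0}$ for the orthogonal direct sum $F\oplus F'$. It is $K$-stable. It is a single orbit closure unless $\beta$ is symmetric and $2r=f+s$.

\begin{proposition}\label{prop:quot}
Suppose that $\beta$ is alternating or that $2r<f+s$. Then the projection $[A\;\,C]\mapsto A$ induces an isomorphism $\kk[Y_{r,s}]\cong\kk[N]^K$. Consequently $Y_{r,s}$ is normal, and it has rational singularities if $\cha\kk=0$.
\end{proposition}

\begin{proof}
The projection maps $N$ into $Y_{r,s}$, since $\rank\psi(C)\leq s$. Conversely, let $A\in Y_{r,s}$, and let $L$ be the span of its rows $v_i$. The quotient of $(L,-\beta)$ by its radical is non-degenerate of dimension $\leq s$, so it embeds isometrically into $F'$. Let $\gamma:L\to F'$ be the resulting map. The vectors $(v_i,\gamma(v_i))$ span the graph of $\gamma$, which is totally isotropic of dimension $\leq r$. Hence $N$ maps onto $Y_{r,s}$, and the image of $S$ in $\kk[N]$ is $\kk[Y_{r,s}]$.

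By Proposition \ref{prop:iso} for $F\oplus F'$ and (G3), the ideal $I_N$ of $N$ is good for the identity component of $K$. The number of components of $K$ is invertible in $\kk$, so $H^1(K,I_N)=0$. Therefore
\[S\oo\kk[E\oo F']^K\longrightarrow\kk[N]^K\]
is onto. By (C2), $\kk[E\oo F']^K$ is generated by the entries of $\psi(C)$, and on $N$ these are the entries of $-\psi(A)$. So $\kk[N]^K$ is the image of $S$, as claimed. A ring of invariants of a normal domain is normal, and (C4) gives the statement on rational singularities.
\end{proof}

\section{The bar complex and good generators}

In this section $(r,s)$ is any pair satisfying (\ref{eq:condi}), and $I\subset S$ is the ideal of $Y_{r,s}$.

Suppose for a moment that $e=r$, and let $A$ have rank $r$. The differential of $\psi$ at $A$ sends $C\in X$ to $Q-Q^t$ in the alternating case and to $Q+Q^t$ in the symmetric case, where $Q=CJA^t$. Since $JA^t$ has a left inverse, $Q$ runs over all $r\times r$ matrices. So $\psi$ is smooth at $A$, and $O_{r,s}$ has codimension $c(r-s)$ in $X$. For general $e$, taking the column space maps $O_{r,s}$ onto the Grassmannian of $r$-planes in $E$, with the variety just considered as fiber. Hence
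\begin{equation}\label{eq:dim}
\dim Y_{r,s}=r(e+f-r)-c(r-s).
\end{equation}

\begin{proposition}\label{prop:full}
Let $e=r$ and $W=\bigoplus_{j>s}W_j$. Then $Y_{r,s}$ is Cohen--Macaulay, and the multiplication $S\oo\psi^*W\to I$ is onto on $U$-invariants.
\end{proposition}

\begin{proof}
Put $P=P_s$. The ring $S/PS$ defines $Y_{r,s}$ as a set. It is the quotient of the Cohen--Macaulay ring $S\oo R/P$ by the homogeneous elements $\psi^*(y)\oo1-1\oo y$, where $y$ runs over the variables of $R$. By (C1) and (\ref{eq:dim}), these $\dim\Sigma$ elements lower the dimension by $\dim\Sigma$, so they form a regular sequence. Thus $S/PS$ is Cohen--Macaulay. It is reduced along the dense open set $O_{r,s}$, where $\psi$ is smooth. Hence it is reduced, and $I=PS$.

The Koszul complex of this regular sequence computes $\Tor^R(S,R/P)$, by reduction to the diagonal. So $\Tor_i^R(S,R/P)=0$ for $i>0$. It follows that $S\oo_RP=I$ and that $\Tor_i^R(S,P)=0$ for $i>0$. Applying $S\oo_R-$ to the normalized bar resolution of $P$ \cite[Section 8.6]{weibel}, we obtain an exact sequence of $G$-modules
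\[\cdots\to S\oo R_+\oo R_+\oo P\to S\oo R_+\oo P\to S\oo P\to I\to 0,\]
where $R_+$ is the part of $R$ of positive degree. The terms to the left of $I$ are good by Lemma \ref{lem:classical} and (G2), and in each degree only finitely many are non-zero. Working from the left with (G1), we find that all the kernels are good. Therefore both maps in
\[S\oo R\oo W\longrightarrow S\oo P\longrightarrow I\]
are good surjections, the first by Lemma \ref{lem:classical} (3) and (G2). Their composite is onto on $U$-invariants, and it factors equivariantly through $S\oo\psi^*W\to I$.
\end{proof}

\begin{theorem}\label{thm:eq}
For any $e\geq r$, the $G$-module $V=\sum_{j>r}V_j+\sum_{j>s}\psi^*W_j$ is good, and $S\oo V\to I$ is a good surjection.
\end{theorem}

\begin{proof}
We have $\psi^*W_j=0$ for $j>\min(e,f)$. For the other $j$ we have $\psi^*q_j\neq0$, so $\psi^*$ is injective on $W_j^U$ and hence on $W_j$. If $\beta$ is alternating, then $\psi^*W_j\subset V_j$, because a Pfaffian of $\psi(A)$ is an alternating multilinear function of $j$ rows of $A$. If $\beta$ is symmetric, then $\psi^*W_j$ lies in degree $2j$. It meets $V_{2j}$ in zero, because its highest weight vector $\psi^*q_j$ is quadratic in the first row. In both cases $V$ is a direct sum of modules isomorphic to some $V_j$ or $W_j$, so it is good.

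By Lemma \ref{lem:U}, it remains to lift each highest weight vector $u\in I$ to $(S\oo V)^U$. Being a weight vector, $u$ is homogeneous in each row. Let $X'\subset X$ be the space of matrices supported on the first $r$ rows.

Suppose that $u$ has positive degree in some row beyond the $r$th. Then it vanishes on $X'$, hence on $UX'$. This set contains every matrix of rank $r$ whose first $r$ rows are independent. So $u\in I_r$, and $u$ lifts by Lemmas \ref{lem:classical} (3) and \ref{lem:U}, applied to $G$.

Otherwise, $u$ lies in the subalgebra $S'\cong\kk[X']$ generated by the entries of the first $r$ rows. The group $U$ preserves $S'$, and acts on it through its quotient $U'$, the corresponding subgroup of $\GL_r\times H$. Now $u$ vanishes on $Y_{r,s}\cap X'$, which is the variety (\ref{eq:rank}) for $e=r$. By Proposition \ref{prop:full}, $u$ lifts to $(S'\oo(V\cap S'))^{U'}\subset(S\oo V)^U$.
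\end{proof}

\section{Symplectic case}

\begin{proof}[Proof of Theorem \ref{mainsymp}]
Proposition \ref{prop:quot} applies to every pair $(r,s)$ and gives normality and rational singularities. Theorem \ref{thm:eq} gives the good generators.
\end{proof}

The following remark applies to the orthogonal case as well.

\begin{remark}\label{rem:sizes}
Let $V_{\min}\subset V$ be spanned by the generators of the smallest sizes. It is good for the same reason as $V$. The map $u\mapsto\sum_x x\oo\partial u/\partial x$, with $x$ running over the variables of $S$ or of $R$, is equivariant, and its composite with multiplication is $u\mapsto(\deg u)\,u$. Derivatives of minors or Pfaffians are linear combinations of those of the next smaller size. So if $\cha\kk=0$ or $\cha\kk>e$, then $S\oo V\to I$ factors equivariantly through $S\oo V_{\min}\to I$, and $V_{\min}$ gives good generators.

This fails for $\cha\kk=p=e$, $f\geq 2p$ and $r=s=0$, where $V_{\min}$ is spanned by the entries $x_{ij}$ of $A$ and the entries of $\psi(A)$. Indeed, let $\xi\in(S\oo V_{\min})^U$ have the same weight as $d_p\in I^U$. The weight forces $\xi$ to be a combination of the tensors $\prod_{l\neq i}x_{l\sigma(l)}\oo x_{i\sigma(i)}$, with $\sigma$ a permutation of $1,\dots,p$. For $\SL_p\times\SL_p$ it is a $U$-invariant of weight $0$, hence an invariant. So it alternates under permutations of the rows and of the first $p$ columns, and is a multiple of $\sum_{i,j}\partial d_p/\partial x_{ij}\oo x_{ij}$. This tensor maps to $p\,d_p=0$, so $d_p$ does not lift. In particular, \cite[Lemma 2.5]{lor}, which discards redundant summands from a space of good generators, does not hold as stated.
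\end{remark}

\section{Orthogonal case}

Here $\beta$ is symmetric. It remains to examine the pairs with $2r=f+s$, for which the variety $N$ of Proposition \ref{prop:quot} has two components.

\begin{proposition}\label{prop:nonnormal}
Let $0<s=2r-f<r$. Then $Y=Y_{r,s}$ is not normal, and it is Cohen--Macaulay if and only if $r=e$.
\end{proposition}

\begin{proof}
Let $q\in\kk[Y]$ be the Gram determinant of the first $s$ rows. We show that $q$ is a square in the function field $\kk(Y)$ but not in $\kk[Y]$.

Fix orthonormal vectors $v_2,\dots,v_s$, let $v_1$ vary in their orthogonal complement, and set the other rows equal to zero. This gives an affine space inside $Y$, on which $q=\beta(v_1,v_1)$ is a non-degenerate quadratic form in $f-s+1\geq3$ variables. So $q$ is non-zero and is not a square in $\kk[Y]$.

Now work over $\kk(Y)$, and let $L\subset\kk(Y)^f$ be the row space of the generic point of $Y$. It has dimension $r$, and its radical has dimension $n=r-s$. The first $s$ rows span a non-degenerate subspace $L_0\subset L$, with Gram determinant $q$. The complement $L_0^\perp$ has dimension $f-s=2n$ and contains the radical of $L$. In a suitable basis its Gram matrix is therefore $\left(\begin{smallmatrix}0&Q\\Q^t&*\end{smallmatrix}\right)$ with $n\times n$ blocks, of determinant $(-1)^n(\det Q)^2\neq 0$. Hence $(-1)^nq$ equals $\det J$ up to a non-zero square. As $\kk$ is algebraically closed, $q$ is a square in $\kk(Y)$. Thus $Y$ is not normal.

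If $r=e$, then $Y$ is Cohen--Macaulay by Proposition \ref{prop:full}. Let $r<e$. On any $r$-dimensional subspace of $F$, the form $\beta$ has rank at least $2r-f=s$. So the complement of the smooth orbit $O_{r,s}$ in $Y$ is $Y_{r-1,s}$. By (\ref{eq:dim}), its codimension is
\[(e+f-2r+1)-(r-s)=e-r+1\geq2.\]
Thus $Y$ is regular in codimension $1$ but not normal. By Serre's criterion it is not Cohen--Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainorth}]
The claims on singularities follow from Proposition \ref{prop:iso} if $s=0$, and from Proposition \ref{prop:quot} if $s>2r-f$. If $s=2r-f=r$, then $r=s=f$ and $Y_{r,s}=X$. The remaining pairs are those of Proposition \ref{prop:nonnormal}. Theorem \ref{thm:eq} gives the good generators.
\end{proof}

\end{document}
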